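\documentclass[10pt,reqno]{amsart}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\Ts}{T_\oslash}
\newcommand{\rb}{\bar\rho}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the high-order Dean--Kawasaki estimate]
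{Density fluctuations via the Dean--Kawasaki equation:\\
a short proof of the high-order error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornalba, Fischer, Ingmanns and Raithel proved that a finite-difference
Dean--Kawasaki equation reproduces the law of the density fluctuations of $N$
weakly interacting diffusions to arbitrary order in $N^{-1}$, up to a
discretisation error. We give a short, self-contained proof in their full
setting, with several species and a logarithmically shrinking interaction range.

We regard the grid density as an atomic measure. The two fluctuation fields then
solve one martingale problem, up to a small defect. In a weighted Wiener algebra,
the distance between their laws obeys a scalar recursion that loses no spatial
derivatives. The resulting estimate is slightly sharper than the original one, and
the spatial regularity it requires does not grow with the order.
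\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fluctuating hydrodynamics replaces a large particle system by a stochastic PDE for
its density, with a noise that records the finite number of particles. For $N$
diffusions on the torus $\Td$, coupled through a pair potential $V/N$, this is the
equation of Dean and Kawasaki \cite{Dean,Kawasaki},
\begin{equation}\label{eq:DK}
\partial_t\rho=\sigma\Delta\rho+\nabla\cdot(\rho\,\nabla V*\rho)
+N^{-1/2}\nabla\cdot(\sqrt{2\sigma\rho}\,\xi),
\end{equation}
where $\xi$ is vector-valued space-time white noise. Taken literally,
\eqref{eq:DK} is solved only by the empirical measure $\mu$ of the particles
\cite{KLvR}. Its spatial discretisations, however, are finite systems of SDEs, and
they are cheaper than the particle system when a grid cell holds many particles.
Cornalba, Fischer, Ingmanns and Raithel \cite{CFIR} showed that they retain the law
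of the fluctuations far beyond the Gaussian approximation. We reprove their theorem
in the following form.

\begin{mainresult}[Informal version of Theorem \ref{thm:main}, for a fixed potential]
Let $\rho^h$ solve a finite-difference version of \eqref{eq:DK} of order $p+1$, with
well-prepared initial data and $N^{1-\delta_0}h^d\ge1$. Let $\rb$ and $\rb^h$ be the
continuous and discrete mean-field limits, with $\rb$ strictly positive. Then
$\rho^h$ stays positive outside an event of stretched exponentially small
probability. For every $j$, the finite-dimensional distributions of
$N^{1/2}(\rho^h-\rb^h)$ and $N^{1/2}(\mu-\rb)$ differ by $O(h^{p+1}+N^{-j/2})$ on
observables with $2j$ bounded derivatives.
\end{mainresult}

The mechanism that produces the powers of $N^{-1/2}$ is due to \cite{CF,CFIR}, and
we keep it. One evolves the test functions and the observable backwards in time,
and separates the variables of the interaction by Fourier series. It\^o's formula
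then leaves $N^{-1/2}$ times observables of the original kind. Most of the length of
\cite{CFIR} goes into making this mechanism quantitative. Three observations replace
that work.

\begin{itemize}
\item \emph{A grid function is a measure.} Read in this way, the scheme solves the
martingale problem of the particles, with $\nabla_h,\Delta_h$ in place of
$\nabla,\Delta$. Both systems can be tested with the same function. There is no
discrete backward equation, and hence no regularity theory or error analysis for it.

\item \emph{One space of test functions suffices.} In a Wiener algebra, parabolic
smoothing pays for the gradients created in each step, so new test functions lie in
the same space as the old ones. They enter linearly and can be normalised. The tree
of iterated terms in \cite[Section 6]{CFIR}, with its growing exponents, becomes the
single inequality \eqref{eq:recursion}.

\item \emph{The a priori bounds are linear.} While the total variation of the
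density is bounded, the fluctuations obey a linear Volterra inequality. The same
Gronwall lemma gives the moment bounds for both systems, the positivity of the
scheme, and the convergence of its mean-field limit. This replaces the coupling with
independent particles in \cite[Section 7]{CFIR} and the coupled estimates in two
norms in \cite[Section 8]{CFIR}.
\end{itemize}

We use no result of \cite{CF,CFIR}. From outside we take only textbook tools:
It\^o calculus, the Burkholder--Davis--Gundy and exponential martingale
inequalities, and the Euler--Maclaurin formula.

\subsection{Related literature}

\subsubsection{Weak error estimates for the Dean--Kawasaki model}
Estimates of arbitrary order were first obtained for independent particles by
Cornalba and Fischer \cite{CF}. Their recursion was extended to interacting
particles in \cite{CFIR}, and has since been adapted to discontinuous Galerkin
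schemes \cite{ACS} and to active matter \cite{CWZ}. These works compare a
continuous with a discrete backward flow.

A second line of work inserts a regularised SPDE into a backward equation of the
continuum model, as we do for the scheme. Djurdjevac, Kremp and Perkowski
\cite{DKP} use Laplace duality for independent particles. Djurdjevac, Ji and
Perkowski \cite{DJP} use a Kolmogorov equation on the space of measures for
interacting ones. Both allow vanishing densities and obtain a fixed rate.
Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP} reach superpolynomial rates for a
spectral regularisation, for independent particles with positive density. We know of
no proof of the theorem of \cite{CFIR} other than the original one.

\subsubsection{The mean-field limit and the analytic tools}
Estimating the fluctuation field directly in a negative norm is classical; see
Fernandez and M\'el\'eard \cite{FM}. Weak expansions of arbitrary order around the
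mean-field limit appear in \cite{CST}. The gain of two derivatives in
Lemma \ref{lem:backward} is familiar from the Navier--Stokes equations \cite{LL}.
Lemma \ref{lem:heat} follows the Carlson--Beurling method for maximum-norm stability
of difference schemes \cite{Thomee,BTW}.

\section{Main Result}

As in \cite{CFIR}, we compare $\R^K$-valued random variables through
\[
d_{-q}[X,Y]:=\sup\Big\{|\E\psi(X)-\E\psi(Y)|:\ \psi\in C^q(\R^K),\
\max_{0\le i\le q}\|D^i\psi\|_\infty\le1\Big\}.
\]
Below, $r$ is the interaction range, $\Ih$ is restriction to the grid, and
$(\cdot,\cdot)_h$ is the discrete $L^2$ product. All pairings include a sum over the
$n_S$ species. Section \ref{sec:setting} gives the full setting.

\begin{theorem}[High-order approximation of density fluctuations]\label{thm:main}
Let $\mu$, $\rb$, $\rho^h$, $\rb^h$ be given on $[0,T]$ by
\eqref{eq:particles}--\eqref{eq:hMFL}, and let Assumptions \ref{A1}--\ref{A5} hold.
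Fix $0<\ep<\delta_0/4$ and set
\begin{equation}\label{eq:Ts}
\Ts:=T\wedge\inf\{t\ge0:\|\rho^h_t-\rb^h_t\|_\infty\ge N^{-\ep}\}.
\end{equation}
There is $N_0=N_0(\ep,\mathrm{data})$ such that the following holds for $N\ge N_0$.
The density $\rho^h$ is positive on $[0,\Ts)$, and
\begin{equation}\label{eq:stop}
\Pm[\Ts<T]\le C\exp(-cN^{\ep/2}).
\end{equation}
For $j,K\in\mathbb N$, times $T_1,\dots,T_K\in[0,T]$ and test functions
$\varphi^1,\dots,\varphi^K\in H^{p+d+4}(\Td,\R^{n_S})$, let
\[
\zeta:=\Big(N^{1/2}\la\varphi^a,(\mu-\rb)_{T_a}\ra\Big)_{a=1}^K,\qquad
\zeta_h:=\Big(N^{1/2}\big(\Ih\varphi^a,(\rho^h-\rb^h)_{T_a\wedge\Ts}\big)_h\Big)_{a=1}^K .
\]
Then, with $C=C(j,K,\ep,\mathrm{data})$,
\begin{equation}\label{eq:main}
d_{-2j}[\zeta_h,\zeta]\le\exp(Cr^{-2d-2})
\Big(1+\max_a\|\varphi^a\|_{H^{p+d+4}}\Big)^{2j}\big(h^{p+1}+N^{-j/2}\big).
\end{equation}
This bound remains true if $\Ts$ is replaced by any random time that satisfies
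\eqref{eq:stop}, in particular by $T$.
\end{theorem}

\begin{remark}[The theorem of \cite{CFIR}]\label{rem:compare}
Theorem 2.1 of \cite{CFIR} asserts that there is a stopping time satisfying
\eqref{eq:stop} such that, for every $\kappa>0$ and all large $N$,
\[
d_{-(2j+1)}[\zeta_h,\zeta]\le CN^{2\ep+\kappa}
\big(h^{p+1}+\exp(-cN^{\ep/2})+N^{-j(1/2-2\ep)}\big).
\]
With $\tilde s=p+3d/2+4+j$, it requires $\varphi^a\in H^{\tilde s}$,
$\rb\in L^\infty(0,T;C^{\tilde s})$, and $V\in W^{s_I,1}$ for some
$s_I>2^{j-1}3j^2\tilde s+2d+1$. Its hypotheses imply ours. Moreover
$d_{-(2j+1)}\le d_{-2j}$, and Assumption \ref{A5} gives
\[
\exp(Cr^{-2d-2})\le\exp\big(C(\log N)^{\frac{d+1}{d+2}}\big)\le N^\kappa
\]
for large $N$. Thus Theorem \ref{thm:main} contains that result. The particular
stopping time chosen in \cite{CFIR} is covered by Remark \ref{rem:theirs}.
\end{remark}

\begin{remark}
The \emph{data} are $d,p,T,n_S,\sigma$, the stencils, and the constants in
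Assumptions \ref{A1}--\ref{A4}. They do not include $N$, $h$ or $r$. Unlike
\cite{CFIR}, we need no symmetry of $V$, and no independence or spectral gap
assumption on the initial positions.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:setting} fixes the setting, and Section \ref{sec:strategy} outlines
the argument. Section \ref{sec:key} proves the recursion, from which
Section \ref{sec:proof} deduces the theorem. The moment bounds are in
Section \ref{sec:moments}, and \eqref{eq:stop} is proved in Section \ref{sec:stop}.
These two sections do not use Section \ref{sec:key}. The appendices are
deterministic and use none of the probabilistic results.

\section{Setting, Notation, and Assumptions}\label{sec:setting}

Functions and measures on $\Td=[-\pi,\pi)^d$ have one component for each species
$\alpha=1,\dots,n_S$. Products and derivatives act componentwise, $\sigma$
multiplies the component $\alpha$ by $\sigma_\alpha>0$, and
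$\la f,\eta\ra=\sum_\alpha\int f_\alpha\dd\eta_\alpha$.

The constants $c,C>0$ may depend on the data, on $\ep$, and on the integers
$j,K,q,n$ in the statement at hand. We set
\[
l:=\lfloor d/2\rfloor+1,\qquad s:=l+p+2,\qquad\Lambda:=r^{-d-1},
\]
and write
\[
A\lesssim B\quad\text{if}\quad A\le e^{C\Lambda^2}B .
\]
Since $r\le1$, this notation absorbs constants and negative powers of $r$. As noted
in Remark \ref{rem:compare}, $e^{C\Lambda^2}=N^{o(1)}$.

\subsection{The continuous setting: the particle system}
Let $V^r_{\alpha\beta}=r^{-d}V_{\alpha\beta}(\cdot/r)$. For a signed measure $\eta$
put $b[\eta]_\alpha:=-\sum_\beta\nabla V^r_{\alpha\beta}*\eta_\beta$. The particles
are driven by independent Brownian motions, independent of the initial positions:
\begin{equation}\label{eq:particles}
\mathrm dX_{\alpha,i}=b[\mu_t]_\alpha(X_{\alpha,i})\dd t
+\sqrt{2\sigma_\alpha}\dd B_{\alpha,i},\qquad
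\mu_{\alpha,t}=\frac1N\sum_{i=1}^N\delta_{X_{\alpha,i}(t)} .
\end{equation}
Their mean-field limit solves
\begin{equation}\label{eq:MFL}
\partial_t\rb=\sigma\Delta\rb-\nabla\cdot(\rb\,b[\rb]).
\end{equation}

\subsection{Discretisation of the Dean--Kawasaki model}
Let $h=2\pi/L$ with $L$ even, let $G_h=h\Z^d\cap\Td$, and let
$(u,v)_h=h^d\sum_\alpha\sum_{x\in G_h}u_\alpha(x)v_\alpha(x)$, with norm
$\|\cdot\|_{L^2_h}$. We identify a grid function $u$ with the measure
\[
h^d\sum_{x\in G_h}u(x)\,\delta_x .
\]
Then $\la f,u\ra=(\Ih f,u)_h$, and on the grid $b[u]$ is exactly the discrete
convolution used in \cite{CFIR}.

The operators $\nabla_h=(\partial_{h,\ell})_{\ell=1}^d$ and
$\Delta_h=\sum_\ell D^2_{h,\ell}$ are finite combinations of translations. They
therefore act on functions on $\Td$ as well, and commute with $\Ih$. The discrete
divergence is $-\nabla_h^*$, where $\nabla_h^*$ is the adjoint of $\nabla_h$. The
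scheme and its noise-free version are
\begin{align}
\mathrm d\rho^h&=\big(\sigma\Delta_h\rho^h+\nabla_h^*(\rho^hb[\rho^h])\big)\dd t
-N^{-1/2}\nabla_h^*\Big(\sqrt{2\sigma(\rho^h)^+}\dd W\Big),\label{eq:hDK}\\
\partial_t\rb^h&=\sigma\Delta_h\rb^h+\nabla_h^*(\rb^hb[\rb^h]),\qquad
\rb^h_0=\Ih\rb_0 .\label{eq:hMFL}
\end{align}
Here the $h^{d/2}W_\alpha(x)$ are independent standard Brownian motions in $\R^d$,
independent of $\rho^h_0$, and $\rho^h$ is any solution of \eqref{eq:hDK} on $[0,T]$.

To treat both systems at once, we use an index $\theta\in\{0,h\}$. Put
$\rho^0:=\mu$, $\rb^0:=\rb$, $\nabla_0:=\nabla$, $\Delta_0:=\Delta$, $\tau^0:=T$,
$\tau^h:=\Ts$, and
\[
\eta^\theta_t:=N^{1/2}(\rho^\theta-\rb^\theta)_{t\wedge\tau^\theta}.
\]

\subsection{Relevant function spaces}
Let $e_{\alpha,m}$, $m\in\Z^d$, have component $\alpha$ equal to $e^{im\cdot x}$ and
all other components zero. Let $\omega(m):=1+r|m|$. For $k\ge0$, a function
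$f=\sum\hat f_\alpha(m)e_{\alpha,m}$ and a measure $\eta$, set
\[
\|f\|_k:=\sum_{\alpha,m}\omega(m)^k|\hat f_\alpha(m)|,\qquad
\|\eta\|_{-k}:=\sup_{\alpha,m}\omega(m)^{-k}|\la e_{\alpha,m},\eta\ra| .
\]
For vector fields, $|\cdot|$ is the Euclidean norm. Let
$\A^k:=\{f:\|f\|_k<\infty\}$. The norm $\|\eta\|_{-k}$ is at most the total
variation of $\eta$. Since $\omega(m+m')\le\omega(m)\omega(m')$,
\begin{equation}\label{eq:algebra}
|\la f,\eta\ra|\le\|f\|_k\|\eta\|_{-k},\qquad
\|fg\|_k\le\|f\|_k\|g\|_k,\qquad
\|f\eta\|_{-k}\le\|f\|_k\|\eta\|_{-k}.
\end{equation}
Directly from the definition and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:interp}
\|f\|_\infty\le\|f\|_k,\qquad\|f\|_{C^k}\lesssim\|f\|_k,\qquad
\|\nabla f\|_k\le\|\Delta f\|_k,\qquad
\|\nabla f\|_k^2\le\|f\|_k\|\Delta f\|_k .
\end{equation}
Also $\|f\|_s\le C\|f\|_{H^{p+d+4}}$, because $s+d/2<p+d+4$.

For observables $\psi\in C^q(\R^K)$ and for grid functions $u$ we use
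\[
\|\psi\|_{q,n}:=\max_{0\le i\le q}\sup_z\frac{|D^i\psi(z)|}{(1+|z|^2)^{n/2}},\qquad
\|u\|_{H^{-k}_h}^2:=\sum_\alpha\sum_{m\in\Z^d\cap[-\pi/h,\pi/h)^d}
\frac{|\la e_{\alpha,m},u\ra|^2}{(1+|m|^2)^k}.
\]

\subsection{Assumptions}
These are the parts of the assumptions of \cite{CFIR} that we need.

\begin{assumption}[Potentials]\label{A1}
We have $0<r\le1$ and $V_{\alpha\beta}\in W^{s_I,1}$ with $s_I=2p+2d+8$. The
rescaling is mass preserving, so that
$\|D^iV^r_{\alpha\beta}\|_{L^1(\Td)}\le Cr^{-i}$ for $0\le i\le s_I$.
\end{assumption}

\begin{assumption}[Mean-field limit]\label{A2}
Uniformly in $r$, the solution $\rb$ is bounded in $L^\infty(0,T;C^{p+3})$ and
satisfies $\rb\ge\rho_{\min}>0$.
\end{assumption}

\begin{assumption}[Difference operators]\label{A3}
The operators $\partial_{h,\ell}$ and $D^2_{h,\ell}$ have fixed stencils in the
direction $x_\ell$ and are of order $p+1\ge2$, that is,
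\[
\|(\partial_{h,\ell}-\partial_\ell)f\|_\infty\le Ch^{p+1}\|\partial_\ell^{p+2}f\|_\infty,
\qquad
\|(D^2_{h,\ell}-\partial^2_\ell)f\|_\infty\le Ch^{p+1}\|\partial_\ell^{p+3}f\|_\infty .
\]
Moreover $D^2_{h,\ell}$ is symmetric, and
$\|\partial_{h,\ell}u\|_{L^2_h}^2\le-C(D^2_{h,\ell}u,u)_h$ for all $h$ and $u$.
\end{assumption}

\begin{assumption}[Initial conditions]\label{A4}
Each component of $\rho^h_0$ is nonnegative and has mass at most $2$. For all $K,n$,
all $\psi\in C^1(\R^K)$ and all $\varphi=(\varphi^a)_{a=1}^K$ in $C^{p+1}$,
\begin{equation}\label{eq:init}
\big|\E\psi(\la\varphi,\eta^0_0\ra)-\E\psi(\la\varphi,\eta^h_0\ra)\big|
\le C_{K,n}\|\psi\|_{1,n}(1+\|\varphi\|_{C^{p+1}})^{n+1}h^{p+1}.
\end{equation}
For $1\le R\le N^{1/2}h^{d/2}$,
\begin{equation}\label{eq:tails}
\Pm\big[\|\eta^h_0\|_\infty\ge h^{-d/2}R\big]
+\Pm\big[\|\eta^h_0\|_{H^{-l}_h}\ge R\big]\le Ce^{-cR}.
\end{equation}
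\end{assumption}

\begin{assumption}[Scaling]\label{A5}
For some $\delta_0\in(0,1)$ we have $N^{1-\delta_0}h^d\ge1$,
$N^{\delta_0(T+1)}h\le1$ and $r^{-2(d+2)}\le\log N$. In particular,
$Nh^d\ge N^{4\ep}$ and $N^{-1/d}\le h\le N^{-4\ep}$.
\end{assumption}

We record two consequences. First, for $e=e_{\alpha,m}$ and $\theta\in\{0,h\}$,
Assumption \ref{A3} gives
\begin{equation}\label{eq:symbols}
\sigma\Delta_\theta e=-\lambda e,\qquad\nabla_\theta e=\gamma e,\qquad
|\gamma|^2\le C\lambda,\qquad|\gamma|\le C|m| ,
\end{equation}
for some $\lambda\ge0$ and $\gamma\in\mathbb C^d$. Applying the order conditions to
each $e_{\alpha,m}$, and using $s=(l+1)+(p+1)$, we also get
\begin{equation}\label{eq:consistency}
\|(\nabla_h-\nabla)f\|_{l+1}\lesssim h^{p+1}\|\nabla f\|_s,\qquad
\|(\Delta_h-\Delta)f\|_{l+1}\lesssim h^{p+1}\|\Delta f\|_s .
\end{equation}
The second consequence is all that we will use about the interaction.

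\begin{lemma}[Splitting of the interaction]\label{lem:split}
There are real functions $g_i$ and real vector fields $v_i$ such that
\[
b[\eta]=\sum_iv_i\la g_i,\eta\ra,\qquad\|g_i\|_s=1,\qquad
\sum_i\|v_i\|_s\le C\Lambda .
\]
In particular, $\|b[\eta]\|_s\le C\Lambda\|\eta\|_{-s}$.
\end{lemma}

\begin{proof}
By Assumption \ref{A1}, the Fourier coefficients $\hat b(m)$ of
$-\nabla V^r_{\alpha\beta}$ satisfy $|\hat b(m)|\le Cr^{-1}\omega(m)^{1-s_I}$. Write
\[
-\nabla V^r_{\alpha\beta}(x-y)=\sum_m\Big(\mathrm{Re}\big(\hat b(m)e^{im\cdot x}\big)\cos(m\cdot y)
+\mathrm{Im}\big(\hat b(m)e^{im\cdot x}\big)\sin(m\cdot y)\Big),
\]
and normalise the nonzero factors in $y$. The norms of the factors in $x$ then sum to
at most $Cr^{-1}\sum_m\omega(m)^{2s+1-s_I}\le Cr^{-d-1}$, since $s_I-2s-1>d$.
\end{proof}

\section{Strategy of the proof: an informal view}\label{sec:strategy}

Let $L_t$ be the operator on test functions that is dual to the linearisation of
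\eqref{eq:MFL} at $\rb_t$. The particle fluctuations satisfy
\[
\mathrm d\la f,\eta\ra=\la L_tf,\eta\ra\dd t
+N^{-1/2}\la b[\eta]\cdot\nabla f,\eta\ra\dd t+\mathrm dM,\qquad
\mathrm d[M]=\la2\sigma|\nabla f|^2,\rb+N^{-1/2}\eta\ra\dd t .
\]
The grid fluctuations satisfy the same equations, up to a defect of size $h^{p+1}$.
A backward evolution of $f$ removes $L_t$, and a Gaussian smoothing of the observable
removes $\rb$ from the bracket. What remains carries the factor $N^{-1/2}$, and is a
superposition of observables with at most two more linear arguments. Hence the worst
error over all normalised observables is at most $h^{p+1}$ plus $N^{-1/2}$ times the
worst error over a slightly larger class. We apply this $j$ times.

\section{The key step: a scalar recursion}\label{sec:key}

From now on $N\ge N_0$, where $N_0$ is so large that Lemma \ref{lem:MFL} and
Proposition \ref{prop:stop} apply and $N^{-\ep}\le\rho_{\min}/2$. Define
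\[
\D(K,q,n):=\sup\Big|\E\psi\big((\la\varphi^a,\eta^0_{T_a}\ra)_{a=1}^K\big)
-\E\psi\big((\la\varphi^a,\eta^h_{T_a}\ra)_{a=1}^K\big)\Big| .
\]
The supremum is over $\|\psi\|_{q,n}\le1$, real $\varphi^a$ with
$\|\varphi^a\|_s\le1$, and $T_a\in[0,T]$. For $\lambda\ge1$ we have
$\|\psi(\lambda\,\cdot)\|_{q,n}\le\lambda^{q+n}\|\psi\|_{q,n}$. So for arbitrary
$\psi$ and $\|\varphi^a\|_s\le\lambda$, the difference above is at most
\begin{equation}\label{eq:homog}
\lambda^{q+n}\,\|\psi\|_{q,n}\,\D(K,q,n).
\end{equation}

\begin{proposition}[Recursion]\label{prop:rec}
We have $\D(K,0,n)\lesssim1$ and, for $q\ge2$,
\begin{equation}\label{eq:recursion}
\D(K,q,n)\lesssim h^{p+1}+N^{-1/2}\,\D(K+2,q-2,n+2).
\end{equation}
\end{proposition}

The proof uses the two quantities
\[
\Xi^0:=\sup_{t\le T}\|\eta^0_t\|_{-s},\qquad
\Xi^h:=\sup_{t\le T}\|\eta^h_t\|_{-(l+1)} .
\]
Note that $\|\eta^\theta_t\|_{-s}\le\Xi^\theta$ for both values of $\theta$.
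Proposition \ref{prop:moments} shows that all moments of $\Xi^\theta$ are
$\lesssim1$.

\subsection{One martingale problem for both systems}
By Lemma \ref{lem:MFL} and \eqref{eq:Ts}, we have $0<\rho^h\le C$ before $\Ts$.
Together with the mass bound at time zero, this shows that $\rho^\theta$ and
$\rb^\theta$ are nonnegative measures of mass at most $C$ on $[0,\tau^\theta]$. On
that interval, It\^o's formula and \eqref{eq:particles}--\eqref{eq:hMFL} give, for
$\eta=\eta^\theta$ and $f,g\in C^2$,
\begin{equation}\label{eq:MP}
\begin{aligned}
\mathrm d\la f,\eta\ra&=\la\sigma\Delta_\theta f+b[\rho^\theta]\cdot\nabla_\theta f,\eta\ra\dd t
+\la b[\eta]\cdot\nabla_\theta f,\rb^\theta\ra\dd t+\mathrm dM(f),\\
\mathrm d[M(f),M(g)]&=\la2\sigma\nabla_\theta f\cdot\nabla_\theta g,\rho^\theta\ra\dd t .
\end{aligned}
\end{equation}
Here $M(f)$ is a continuous martingale starting at $0$, which we stop at
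$\tau^\theta$. Define
\begin{equation}\label{eq:L}
L_tf:=\sigma\Delta f+b[\rb_t]\cdot\nabla f+\sum_ig_i\la v_i\cdot\nabla f,\rb_t\ra ,
\end{equation}
so that
$\la L_tf,\eta\ra=\la\sigma\Delta f+b[\rb_t]\cdot\nabla f,\eta\ra
+\la b[\eta]\cdot\nabla f,\rb_t\ra$.

Fix $T_a$ and $\varphi^a$ as in the definition of $\D$. Let $\phi^a$ solve
$\partial_t\phi^a+L_t\phi^a=0$ on $[0,T_a]$ with $\phi^a_{T_a}=\varphi^a$.
Lemma \ref{lem:backward} gives
\begin{equation}\label{eq:maxreg}
\sup_{t\le T_a}\|\phi^a_t\|_s
+\int_0^{T_a}\big(\|\Delta\phi^a_t\|_s+\|\nabla\phi^a_t\|_s^2\big)\dd t\lesssim1 .
\end{equation}
The same functions $\phi^a$ serve for both systems. With $\eta=\eta^\theta$, put
\[
Z^a_t:=\la\phi^a_{t\wedge T_a},\eta_{t\wedge T_a}\ra,\qquad
f^a_t:=\mathbf 1_{\{t<T_a\}}\nabla\phi^a_t .
\]

\begin{lemma}[The defect]\label{lem:defect}
There are continuous martingales $M^a$ such that, on $[0,T]$,
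\begin{align*}
\mathrm dZ^a&=\big(N^{-1/2}\la b[\eta]\cdot f^a,\eta\ra+R^a\big)\dd t+\mathrm dM^a,\\
\mathrm d[M^a,M^{a'}]&=\big(\la2\sigma f^a\cdot f^{a'},\rb+N^{-1/2}\eta\ra+R^{aa'}\big)\dd t .
\end{align*}
For $\theta=0$ the remainders vanish. For $\theta=h$ they satisfy
\[
\int_0^T\big(|R^a|+|R^{aa'}|\big)\dd t\lesssim
\big(h^{p+1}+\mathbf 1_{\{\Ts<T\}}\big)(1+\Xi^h)^2 .
\]
\end{lemma}

\begin{proof}
We may suppose that $t<T_a$, respectively $t<T_a\wedge T_{a'}$, since otherwise all
terms vanish. For $t<\tau^\theta$, insert $\phi^a$ in \eqref{eq:MP} and use
$\rho^\theta=\rb^\theta+N^{-1/2}\eta$. This gives the two equations with
\begin{align*}
R^a&=\big\la\sigma(\Delta_\theta-\Delta)\phi^a
+b[\rho^\theta]\cdot(\nabla_\theta-\nabla)\phi^a
+b[\rb^\theta-\rb]\cdot\nabla\phi^a,\ \eta\big\ra\\
&\qquad+\la b[\eta]\cdot(\nabla_\theta-\nabla)\phi^a,\rb^\theta\ra
+\la b[\eta]\cdot\nabla\phi^a,\rb^\theta-\rb\ra,\\
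R^{aa'}&=\la2\sigma(\nabla_\theta\phi^a\cdot\nabla_\theta\phi^{a'}
-\nabla\phi^a\cdot\nabla\phi^{a'}),\rho^\theta\ra
+\la2\sigma\nabla\phi^a\cdot\nabla\phi^{a'},\rb^\theta-\rb\ra .
\end{align*}
These vanish for $\theta=0$. For $\theta=h$, estimate the terms containing
$\Delta_h-\Delta$ or $\nabla_h-\nabla$ by \eqref{eq:algebra} with $k=l+1$ and
\eqref{eq:consistency}. Estimate the others by \eqref{eq:algebra} with $k=s$ and
$\|\rb^h-\rb\|_{-s}\lesssim h^{p+1}$, which is Lemma \ref{lem:MFL}. With
Lemma \ref{lem:split} for the factors $b[\cdot]$, we obtain
\[
|R^a|\lesssim h^{p+1}\,\Xi^h\,\|\Delta\phi^a\|_s,\qquad
|R^{aa'}|\lesssim h^{p+1}\|\nabla\phi^a\|_s\|\nabla\phi^{a'}\|_s .
\]
For $t>\Ts$ the field $\eta$ is constant in time, so
\[
R^a=-\la L_t\phi^a+N^{-1/2}b[\eta]\cdot\nabla\phi^a,\eta\ra,\qquad
R^{aa'}=-\la2\sigma\nabla\phi^a\cdot\nabla\phi^{a'},\rb+N^{-1/2}\eta\ra .
\]
These are $\lesssim(1+\Xi^h)^2\|\Delta\phi^a\|_s$ and
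$\lesssim(1+\Xi^h)\|\nabla\phi^a\|_s\|\nabla\phi^{a'}\|_s$, respectively. Now
integrate in time and use \eqref{eq:maxreg}.
\end{proof}

\subsection{Comparing the laws}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
The bound on $\D(K,0,n)$ follows from
$|\la\varphi^a,\eta^\theta_{T_a}\ra|\le\Xi^\theta$. Now let $q\ge2$ and
$\|\psi\|_{q,n}\le1$.

\textbf{Step 1: Gaussian smoothing.}
The deterministic matrix $\Gamma^{aa'}_t:=\la2\sigma f^a_t\cdot f^{a'}_t,\rb_t\ra$ is
positive semidefinite, piecewise continuous in $t$, and $\lesssim1$. Let $G_t$ be a
centred Gaussian vector with covariance $\int_t^T\Gamma_{t'}\dd t'$, and put
$\psi_t(z):=\E\psi(z+G_t)$. Then
\[
\psi_T=\psi,\qquad
\partial_t\psi_t+\frac12\sum_{a,a'}\Gamma^{aa'}_t\partial_a\partial_{a'}\psi_t=0,\qquad
\|\psi_t\|_{q,n}\lesssim1 .
\]

\textbf{Step 2: It\^o's formula.}
Apply It\^o's formula to $\psi_t(Z_t)$, using Lemmas \ref{lem:defect} and
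\ref{lem:split}. For both values of $\theta$,
\begin{equation}\label{eq:ito}
\begin{aligned}
\E\psi(Z_T)=\E\psi_0(Z_0)
&+N^{-1/2}\sum_{a,i}\int_0^T\E\big[\partial_a\psi_t(Z_t)\,
\la v_i\cdot f^a_t,\eta_t\ra\,\la g_i,\eta_t\ra\big]\dd t\\
&+N^{-1/2}\sum_{a,a'}\int_0^T\E\big[\partial_a\partial_{a'}\psi_t(Z_t)\,
\la\sigma f^a_t\cdot f^{a'}_t,\eta_t\ra\big]\dd t+\mathrm{Err}^\theta .
\end{aligned}
\end{equation}
The series converges absolutely, by \eqref{eq:maxreg} and the moment bounds. The
term $\mathrm{Err}^\theta$ collects the remainders, so $\mathrm{Err}^0=0$. Since
$|Z_t|\lesssim\Xi^\theta$,
\[
|\mathrm{Err}^h|\lesssim\E\big[(h^{p+1}+\mathbf 1_{\{\Ts<T\}})(1+\Xi^h)^{n+2}\big]
\lesssim h^{p+1}+\Pm[\Ts<T]^{1/2}\lesssim h^{p+1}.
\]
The last step uses \eqref{eq:stop} and $h\ge N^{-1/d}$.

\textbf{Step 3: Subtracting the two identities.}
By \eqref{eq:init} and $\|\phi^a_0\|_{C^{p+1}}\lesssim1$, the two values of
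$\E\psi_0(Z_0)$ differ by $\lesssim h^{p+1}$.

Consider the expectations under the time integrals. Each entry of $Z_t$ pairs
$\eta$, at a deterministic time, with a deterministic function of $\A^s$-norm
$\lesssim1$. The functions
\[
(z,y_1,y_2)\mapsto\partial_a\psi_t(z)\,y_1y_2,\qquad
(z,y_1,y_2)\mapsto\partial_a\partial_{a'}\psi_t(z)\,y_1
\]
have norm $\|\cdot\|_{q-2,n+2}\lesssim1$. They are linear in $y_1$, so we may
normalise $v_i\cdot f^a_t$ and $\sigma f^a_t\cdot f^{a'}_t$ in $\A^s$ and take their
norms out as factors. By \eqref{eq:homog} and \eqref{eq:algebra}, the two sums in
\eqref{eq:ito} therefore differ between $\theta=0$ and $\theta=h$ by
\[
\lesssim N^{-1/2}\,\D(K+2,q-2,n+2)\int_0^T\Big(\sum_{a,i}\|v_i\|_s\|f^a_t\|_s
+\sum_{a,a'}\|f^a_t\|_s\|f^{a'}_t\|_s\Big)\dd t .
\]
The integral is $\lesssim1$ by Lemma \ref{lem:split} and \eqref{eq:maxreg}. Since
$Z^a_T=\la\varphi^a,\eta_{T_a}\ra$, taking the supremum gives \eqref{eq:recursion}.
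\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Positivity was noted before \eqref{eq:MP}, and \eqref{eq:stop} is
Proposition \ref{prop:stop}. For $0\le i\le j$ put $\D_i:=\D(K+2i,2j-2i,2i)$.
Proposition \ref{prop:rec} gives $\D_j\lesssim1$ and
$\D_i\lesssim h^{p+1}+N^{-1/2}\D_{i+1}$ for $i<j$. Hence
\[
\D(K,2j,0)=\D_0\lesssim h^{p+1}+N^{-j/2}.
\]
Now \eqref{eq:main} follows from \eqref{eq:homog} and
$\|\varphi^a\|_s\le C\|\varphi^a\|_{H^{p+d+4}}$.

Finally, replace $\Ts$ by another random time satisfying \eqref{eq:stop}. This
changes $\zeta_h$ only on an event of probability at most
$C\exp(-cN^{\ep/2})\le Ch^{p+1}$, and the observables in $d_{-2j}$ are bounded by
$1$.\qed

\section{Quantitative convergence to the mean-field limit}\label{sec:moments}

\begin{proposition}[Moment bounds]\label{prop:moments}
For $\theta\in\{0,h\}$ and $n\in\mathbb N$, we have $\E(\Xi^\theta)^n\lesssim1$.
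\end{proposition}

\begin{proof}
We may take $n$ even and $n>d$.

\textbf{Step 1: A pathwise bound.}
Let $1\le k\le s$, $\eta=\eta^\theta$, and
$J:=b[\rho^\theta]\,\eta+b[\eta]\,\rb^\theta$. The masses of $\rho^\theta$ and
$\rb^\theta$ are bounded on $[0,\tau^\theta]$. So Lemma \ref{lem:split} and
\eqref{eq:algebra} give $\|J\|_{-k}\le C\Lambda\|\eta\|_{-k}$ there. For
$e=e_{\alpha,m}$ and $t\le\tau^\theta$, \eqref{eq:MP} and \eqref{eq:symbols} yield
\[
\la e,\eta_t\ra=\mathrm e^{-\lambda t}\la e,\eta_0\ra
+\int_0^t\mathrm e^{-\lambda(t-t')}\gamma\cdot\la e,J_{t'}\ra\dd t'
+\int_0^t\mathrm e^{-\lambda(t-t')}\dd M_{t'}(e).
\]
We have $|\gamma|\mathrm e^{-\lambda t}\le Ct^{-1/2}$. After an integration by parts,
the last term is bounded by $2\sup_t|M_t(e)|$. Multiply by $\omega(m)^{-k}$, take
the supremum over $\alpha,m$, and apply Lemma \ref{lem:gronwall} to the bounded
function $\|\eta_t\|_{-k}$. This gives
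\begin{equation}\label{eq:pathwise}
\sup_t\|\eta_t\|_{-k}\lesssim\|\eta_0\|_{-k}
+\sup_{\alpha,m}\omega(m)^{-k}\sup_t|M_t(e_{\alpha,m})| .
\end{equation}
The real and imaginary parts of $M(e_{\alpha,m})$ have bracket at most $C|m|^2$. For
$k\ge2$, the Burkholder--Davis--Gundy inequality bounds the $n$-th moment of the last
term by $C\sum_m\omega(m)^{-kn}|m|^n\lesssim1$. It remains to bound the moments of
$\|\eta^h_0\|_{-(l+1)}$ and $\|\eta^0_0\|_{-s}$.

\textbf{Step 2: The grid data.}
Let $Y:=\sup_{\alpha,m}(1+|m|)^{-l}|\la e_{\alpha,m},\eta^h_0\ra|$. The pairing is
periodic in $m$, and the representative in $[-\pi/h,\pi/h)^d$ has the smallest norm.
Hence $Y\le\|\eta^h_0\|_{H^{-l}_h}$. By \eqref{eq:tails},
$\Pm[Y\ge R]\le Ce^{-cR}$ for $1\le R\le N^{2\ep}$. The mass bound gives
$Y\le CN^{1/2}$. Therefore $\E Y^n\le C$, which suffices because
$\|\eta^h_0\|_{-(l+1)}\le\|\eta^h_0\|_{-l}\le r^{-l}Y$.

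\textbf{Step 3: The particle data.}
Apply \eqref{eq:init} with $K=1$, $\psi(z)=z^n$, and $\varphi$ the real or imaginary
part of $(1+|m|)^{1-s}e_{\alpha,m}$. Since $s-1\ge\max(l,p+1)$, we have
$\|\varphi\|_{C^{p+1}}\le C$ and $|\la\varphi,\eta^h_0\ra|\le Y$. Thus
$\E\la\varphi,\eta^0_0\ra^n\le C$, and
\[
\E\|\eta^0_0\|_{-s}^n\le C\sum_m\omega(m)^{-sn}(1+|m|)^{(s-1)n}\lesssim1 .\qedhere
\]
\end{proof}

\section{Exponentially decaying estimate for the probability that $\Ts<T$}\label{sec:stop}

We use the exponential martingale inequality: a continuous local martingale $Y$
with $Y_0=0$ and $[Y]\le v$ satisfies $\Pm[\sup_t|Y_t|\ge x]\le2\exp(-x^2/(2v))$.

\begin{proposition}\label{prop:stop}
For $N$ large enough, $\Pm[\Ts<T]\le C\exp(-cN^{\ep/2})$.
\end{proposition}

\begin{proof}
Let $u:=\rho^h-\rb^h$ and $S_t:=e^{t\sigma\Delta_h}$. Let $\mathcal N$ be the noise
term of \eqref{eq:hDK}, stopped at $\Ts$, and put
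$w_t:=\int_0^tS_{t-t'}\dd\mathcal N_{t'}$.

\textbf{Step 1: Reduction to the stochastic convolution.}
For $t\le\Ts$,
\[
u_t=S_tu_0+\int_0^tS_{t-t'}\nabla_h^*J_{t'}\dd t'+w_t,\qquad
J:=u\,b[\rho^h]+\rb^h\,b[u].
\]
Lemmas \ref{lem:split} and \ref{lem:MFL} give $\|J\|_\infty\le C\Lambda\|u\|_\infty$
before $\Ts$. By Lemmas \ref{lem:heat} and \ref{lem:gronwall},
\begin{equation}\label{eq:sup}
\sup_{t\le\Ts}\|u_t\|_\infty\lesssim\|u_0\|_\infty+\sup_{t\le T}\|w_t\|_\infty .
\end{equation}

\textbf{Step 2: The stochastic convolution.}
For $1\le i\le\lceil T/h^2\rceil$ and $t\le ih^2$, consider the martingale
$Y^i_t:=\int_0^tS_{ih^2-t'}\dd\mathcal N_{t'}$. For $(i-1)h^2\le t\le ih^2$ we have
$w_t=S_{t-ih^2}Y^i_t$. Since $h^2\Delta_h$ is bounded in the maximum norm, it follows
that $\|w_t\|_\infty\le C\|Y^i_t\|_\infty$.

Let $\delta$ be the grid function for which $(\delta,\cdot)_h$ is evaluation at a
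given species and grid point, so $\|\delta\|^2_{L^2_h}=h^{-d}$. By
Assumption \ref{A3} and the energy identity for $S_t$, the bracket of
$(\delta,Y^i)_h$ is at most
\[
\frac CN\int_0^\infty\|\nabla_hS_t\delta\|_{L^2_h}^2\dd t
\le\frac CN\|\delta\|_{L^2_h}^2=\frac C{Nh^d}\le CN^{-4\ep}.
\]
There are at most $Ch^{-d-2}\le CN^3$ pairs $(i,\delta)$. The exponential inequality
and a union bound give $\sup_t\|w_t\|_\infty\le CN^{-3\ep/2}$, except with
probability $CN^3\exp(-cN^\ep)$.

\textbf{Step 3: Conclusion.}
By \eqref{eq:tails} with $R=N^{\ep/2}$, we have $\|u_0\|_\infty\le N^{-3\ep/2}$
except with probability $C\exp(-cN^{\ep/2})$. Outside the two exceptional events,
\eqref{eq:sup} gives $\|u_{\Ts}\|_\infty\le e^{C\Lambda^2}N^{-3\ep/2}<N^{-\ep}$ for
large $N$. By continuity of $u$, this forces $\Ts=T$.
\end{proof}

\begin{remark}[The stopping time of \cite{CFIR}]\label{rem:theirs}
That stopping time equals $T$ provided that $\Ts=T$,
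$\|u_0\|_\infty\le N^{-3\ep/2}$, $\|\eta^h_0\|_{H^{-l}_h}\le N^{\ep/2}$ and
$\sup_t\|\eta^h_t\|_{H^{-2l}_h}<N^\ep$. It too satisfies \eqref{eq:stop}. The first
three conditions are covered by the proof above and \eqref{eq:tails}. For the last
one, apply the exponential inequality to the $n_SL^d\le CN$ distinct martingales
$M(e_{\alpha,m})$. It gives $\sup_t|M_t(e_{\alpha,m})|\le N^{\ep/2}|m|$ for all
$\alpha,m$, except with probability $CN\exp(-cN^\ep)$. As $2l>d$, the bound
\eqref{eq:pathwise} with $k=l$ then yields
$\|\eta^h_t\|_{H^{-2l}_h}\le C\|\eta^h_t\|_{-l}\lesssim N^{\ep/2}$, which is less
than $N^\ep$ for large $N$.
\end{remark}

\appendix

\section{Regularity of the test functions}

\begin{lemma}\label{lem:backward}
Let $T_*\le T$ and $\|\varphi\|_s\le1$. The problem $\partial_t\phi+L_t\phi=0$,
$\phi_{T_*}=\varphi$, has a solution in $C^{1,2}([0,T_*]\times\Td)$ such that
\[
\sup_{t\le T_*}\|\phi_t\|_s
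+\int_0^{T_*}\big(\|\Delta\phi_t\|_s+\|\nabla\phi_t\|_s^2\big)\dd t\lesssim1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L} and Lemma \ref{lem:split},
$\|(L_t-\sigma\Delta)f\|_s\le C\Lambda\|\nabla f\|_s$. Consider a Fourier--Galerkin
truncation of the problem, and let $\underline\sigma=\min_\alpha\sigma_\alpha$.
Differentiate each $|\hat\phi_\alpha(m)|$ and sum with the weights $\omega(m)^s$.
With \eqref{eq:interp} we get, for almost every $t$,
\[
-\frac{\mathrm d}{\mathrm dt}\|\phi\|_s+\underline\sigma\|\Delta\phi\|_s
\le C\Lambda\|\nabla\phi\|_s
\le\frac{\underline\sigma}2\|\Delta\phi\|_s+C\Lambda^2\|\phi\|_s .
\]
Gronwall's inequality bounds $\sup_t\|\phi\|_s$ and $\int\|\Delta\phi\|_s$, uniformly
in the truncation. Then \eqref{eq:interp} bounds $\int\|\nabla\phi\|_s^2$.

Each Fourier coefficient is Lipschitz in time, uniformly in the truncation. Together
with the bound in $\A^s$, this gives a subsequence converging in
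$C([0,T_*];\A^{s-1})$. Since $s-1\ge2$, the limit is a classical solution. It
inherits the bounds by Fatou's lemma.
\end{proof}

\section{Relevant estimates in the discrete setting}

\begin{lemma}[Singular Gronwall inequality]\label{lem:gronwall}
Let $t_*\le T$, and let $y\ge0$ be bounded and measurable on $[0,t_*]$. If
$y(t)\le A+C\Lambda\int_0^t(t-t')^{-1/2}y(t')\dd t'$ for all $t$, then
$y\lesssim A$.
\end{lemma}

\begin{proof}
The quantity $y^*:=\sup_te^{-\lambda t}y(t)$ satisfies
$y^*\le A+C\Lambda\sqrt{\pi/\lambda}\,y^*$. Take $\lambda=4\pi C^2\Lambda^2$.
\end{proof}

High-order stencils have no maximum principle. The next lemma takes its place.

\begin{lemma}[Discrete heat semigroup]\label{lem:heat}
For $t>0$, the semigroup $S_t=e^{t\sigma\Delta_h}$ satisfies
\[
\|S_tu\|_\infty\le C\|u\|_\infty,\qquad
\|S_t\nabla_h^*J\|_\infty\le Ct^{-1/2}\|J\|_\infty .
\]
\end{lemma}

\begin{proof}
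Since $S_t$ is a product of one-dimensional semigroups, we may take $d=n_S=1$. The
operators $D_h^2$ and $\partial_h^*$ have symbols $-h^{-2}A(hm)$ and $h^{-1}P(hm)$,
where $A,P$ are fixed trigonometric polynomials with $A(0)=0$ and $A\not\equiv0$.
Assumption \ref{A3} gives $|P|^2\le CA$ on a dense set, hence everywhere.

Let $z:=\sigma t/h^2$ and $F:=P^ie^{-zA}$ for $i\in\{0,1\}$. The operator
$h^iS_t(\partial_h^*)^i$ is a sum of grid translations whose coefficients are the
Fourier coefficients of $F$. So it suffices to show that
$\sum_k|\hat F(k)|\le Cz^{-i/2}$. By the Cauchy--Schwarz inequality with weight
$1+k^2/\lambda^2$, every smooth periodic $H$ satisfies
\begin{equation}\label{eq:carlson}
\sum_k|\hat H(k)|\le C\lambda^{1/2}\big(\|H\|_{L^2}+\lambda^{-1}\|H'\|_{L^2}\big),
\qquad\lambda\ge1 .
\end{equation}
For $z\le1$, apply this with $H=F$ and $\lambda=1$.

For $z>1$, fix a smooth partition of unity such that the support of each member
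$\chi$ contains exactly one zero of $A$. Let $2\nu$ be the order of this zero, and
let $x$ be the distance to it. On the support of $\chi$ we have $A\ge cx^{2\nu}$ and
$|A'|\le Cx^{2\nu-1}$. Since $|P|^2\le CA$, also $|P|\le Cx^\nu$ and
$|P'|\le Cx^{\nu-1}$. With $\lambda:=z^{1/(2\nu)}$, it follows that
\[
|\chi F|+\lambda^{-1}|(\chi F)'|\le Cz^{-i/2}\exp\big(-c(\lambda x)^{2\nu}\big).
\]
The right-hand side has $L^2$ norm at most $Cz^{-i/2}\lambda^{-1/2}$. Apply
\eqref{eq:carlson} to $H=\chi F$ and sum over $\chi$.
\end{proof}

\begin{lemma}[The discrete mean-field limit]\label{lem:MFL}
For $N$ large enough, $\rb^h$ exists on $[0,T]$ and satisfies there
\[
\|\rb^h-\Ih\rb\|_\infty+\|\rb^h-\rb\|_{-s}\lesssim h^{p+1},\qquad
\rho_{\min}/2\le\rb^h\le C .
\]
\end{lemma}

\begin{proof}
The Euler--Maclaurin formula for periodic functions, applied one coordinate at a
time, gives $|h^d\sum_{x\in G_h}g(x)-\int g|\le Ch^{p+1}\|g\|_{C^{p+1}}$. Take
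$g=e^{im\cdot x}\rb_\alpha$, and put $u:=\rb^h-\Ih\rb$. Since $s\ge p+1$,
\begin{equation}\label{eq:quad}
\|\rb^h-\rb\|_{-s}\le C\|u\|_\infty+Cr^{-p-1}h^{p+1}.
\end{equation}
By \eqref{eq:MFL} and \eqref{eq:hMFL}, we have $u_0=0$ and
$\partial_tu=\sigma\Delta_hu+\nabla_h^*J+R$ on the grid, where
\[
J=u\,b[\rb^h]+\rb\,b[\rb^h-\rb],\qquad
R=\sigma(\Delta_h-\Delta)\rb+\nabla_h^*(\rb\,b[\rb])+\nabla\cdot(\rb\,b[\rb]).
\]
The operator $-\nabla_h^*$ has the reflected stencil, so it approximates the
divergence to order $p+1$. Moreover $\|\rb\|_{C^{p+3}}\le C$ and
$\|b[\rb]\|_{C^{p+2}}\lesssim1$. Hence $\|R\|_\infty\lesssim h^{p+1}$.

As long as $\|u\|_\infty\le1$, Lemma \ref{lem:split} and \eqref{eq:quad} give
$\|J\|_\infty\le C\Lambda(\|u\|_\infty+r^{-p-1}h^{p+1})$. Duhamel's formula with
Lemmas \ref{lem:heat} and \ref{lem:gronwall} then yields
$\|u\|_\infty\lesssim h^{p+1}$. Since $h\le N^{-4\ep}$, this is less than
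$\min(1,\rho_{\min})/2$ for large $N$. So the solution and the bound extend to
$[0,T]$, and \eqref{eq:quad} completes the proof.
\end{proof}

\end{document}
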